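\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Filt}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cl}[1]{\overline{#1}}

\begin{document}
\title{A Short Route from Point Networks to Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of the theorem of Feng and Gartside which
characterizes certain compact subspaces of products of lines by almost subbases,
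bases, networks and point networks ordered by a directed set. The main new step
is an elementary recursion which turns a cover of $X^2\setminus\Delta$ by
rectangles into a family separating the points of $X$.
\end{abstract}

\maketitle

\section*{Introduction}
Our aim is to simplify the proof of the main theorem of Feng and Gartside
\cite[Theorem~18]{FG}. For a compact space $X$, and any directed set $P$ which
is not countably directed, that theorem gives six equivalent conditions, running
from an embedding of $X$ in a function space to the existence of a
$P$-additively Noetherian point network. They are conditions (1)--(6) of
Theorem~\ref{main} below. Suitable choices of $P$ yield the Eberlein, Talagrand
and Gul'ko compacta. One consequence is that continuous images of Eberlein
compacta are Eberlein, which was proved by Benyamini, Rudin and Wage \cite{BRW},
and again by Michael and Rudin \cite{MR}.

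The difficulty lies in getting from the point network back to the embedding. In
\cite{FG} one first shows that $X^2\setminus\Delta$ is $P$-metacompact, and then
follows Gruenhage \cite{Gruen} and Garc\'ia, Oncina and Orihuela \cite{GOO}. A
shrinking lemma (adapted from \cite[Proposition~8]{GOO}, see also \cite{GM})
supplies a cover by rectangles whose closures are $P$-point finite. A family is
then built from the finite minimal covers of the members of a transfinite chain
of closed sets. Its $P$-point finiteness comes from a $\Delta$-system argument,
and the proof that it separates points is taken from \cite[Theorem~2.2]{Gruen}.

We keep Gruenhage's idea of covering $X^2\setminus\Delta$ by rectangles, but need
no shrinking lemma, chain of closed sets, minimal covers or $\Delta$-systems. The
rectangles are read directly from the point network (Proposition~\ref{rect}).
The separating family is generated from the set $X$ by a single rule
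(Proposition~\ref{sep}): having reached a set $G$, pick a point $z_G$ in it, and
pass to $G\cap U$ for each rectangle $U\times V$ with $z_G\in V$. This asks
nothing of the closures of the rectangles.

All the other implications are proved as well, so Theorem~\ref{main} rests only
on textbook facts about compactness and cozero sets. The auxiliary results of
\cite{FG} on metacompactness and on uncountable cardinals are bypassed, not
reproved. In the second section we give a direct proof of the other principal
result of that paper, \cite[Theorem~34]{FG}, on point finite expandable networks.

\subsubsection*{Order Conventions}
Let $\N=\{1,2,\ldots\}$. Until the second section, $P$ is a directed set which is
not countably directed, that is, some subset $\{e_n:n\in\N\}$ has no upper bound.
Put
\[ \nu(p)=\min\{n: e_n\not\le p\}. \]
The map $\nu:P\to\N$ preserves order, and for all $p$ and $n$ there is $q\ge p$
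with $\nu(q)\ge n$. So $\nu(p)$ can serve as the bound on any integer parameter.

A \emph{$P$-ordering} of a family $\cC$ is a representation
$\cC=\bigcup_{p\in P}\cC_p$ in which $\cC_p$ increases with $p$. Write $(\cC)_x$
for the set of members of $\cC$ containing $x$. The family is \emph{$P$-point
finite} if it has a $P$-ordering with every $(\cC_p)_x$ finite. A
\emph{$P$-ordered compact cover} of a space is a cover by compact sets $K_p$,
$p\in P$, which increase with $p$.

\subsubsection*{Topological Conventions}
Spaces are Tychonoff, and $\Delta$ is the diagonal of $X^2$. Cozero sets form a
base closed under finite intersections, and in a compact space they are
$\sigma$-compact. A \emph{cozero rectangle} is a product of two cozero sets. A
family is \emph{$T_0$-separating} if for any two distinct points some member
contains exactly one of them.

Given a free filter $\Filt$ on an infinite set $\Gamma$ (the improper filter is
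permitted), $\Gamma(\Filt)$ is the space $\Gamma\cup\{\ast\}$ in which $\Gamma$
consists of isolated points and the sets $F\cup\{\ast\}$, $F\in\Filt$, are the
neighborhoods of $\ast$. As usual $C_p(Y)$ is the space of continuous real
functions on $Y$ with the pointwise topology. The remaining notions are recalled
where they are first needed.

\section*{From Embeddings to Point Networks, and Back}

\subsection*{Additively Noetherian Families}
A family of sets is \emph{additively Noetherian} if there is no strictly
increasing infinite sequence of unions of its subfamilies. A family $\cC$ is
\emph{$P$-point additively Noetherian} if it has a $P$-ordering with every
$(\cC_p)_x$ additively Noetherian. The next lemma is known: for (c) see
\cite[Lemma~6]{FG}, while the assertion about products is due to Nyikos
\cite{Ny}.

\begin{lemma}\label{noeth}
For a family of sets $\cC$ the following are equivalent:

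(a) $\cC$ is additively Noetherian,

(b) if $x_k\in C_k\in\cC$ for all $k\in\N$, then there is an infinite
$I\subseteq\N$ such that $x_k\in C_j$ for all $j<k$ in $I$, and

(c) if $x_k\in C_k\in\cC$ for all $k\in\N$, then $x_k\in C_j$ for some $j<k$.

Hence if $\cC$ and $\cD$ are additively Noetherian, so are
$\{C\times D:C\in\cC,\ D\in\cD\}$ and $\{C\cap D:C\in\cC,\ D\in\cD\}$.
\end{lemma}

\begin{proof}
Assume (a), and let $J\subseteq\N$ be infinite. The partial unions of
$(C_k)_{k\in J}$ stabilize, so finitely many of these sets cover
$\{x_k:k\in J\}$. Thus for some $j\in J$ the set
$J'=\{k\in J:k>j,\ x_k\in C_j\}$ is infinite. Start with $J=\N$, repeat with $J'$
in place of $J$, and so on. The indices $j$ selected form a set $I$ as in (b).

Clearly (b) implies (c). If $E_1\subsetneq E_2\subsetneq\cdots$ are unions of
subfamilies of $\cC$, choose $x_k\in E_{k+1}\setminus E_k$ and $C_k\in\cC$ with
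$x_k\in C_k\subseteq E_{k+1}$. These violate (c), so (c) implies (a).

To verify (c) for products or intersections, apply (b) to $\cC$, and then apply
(c) to $\cD$ along $I$.
\end{proof}

\subsection*{Embeddings give Almost Subbases}
A \emph{$U$-representation} of a set $V\subseteq X$ is an increasing sequence
$(U_n(V))_{n\in\N}$ with union $V$, whose odd terms are zero sets and whose even
terms are cozero sets. Every cozero set $\{f>0\}$ has one: take $\{f\ge 1/n\}$ for
odd $n$ and $\{f>1/n\}$ for even $n$. Following Dimov \cite{Dim}, a family
$\alpha$ is an \emph{almost subbase} if its members can be given
$U$-representations for which
\[ \cS(\alpha)=\alpha\cup\{X\setminus U_{2n-1}(V):V\in\alpha,\ n\in\N\} \]
is a subbase of $X$.

\begin{prop}\label{almost}
If $\Gamma(\Filt)$ has a $P$-ordered compact cover $\{K_p:p\in P\}$, then every
compact $X\subseteq C_p(\Gamma(\Filt))$ has a $P$-point finite almost subbase.
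\end{prop}

\begin{proof}
Put $g_\ast(x)=x(\ast)$, and $g_\gamma(x)=x(\gamma)-x(\ast)$ for
$\gamma\in\Gamma$. These continuous functions separate the points of $X$. List
the positive rationals as $r_1,r_2,\ldots$, and let $\alpha_p$ consist of the
cozero sets
\[ \{x\in X:g(x)>r_i\},\qquad\text{where } g=\pm g_\gamma,\quad
   \gamma\in K_p,\quad i\le\nu(p). \]
For $x\in X$ and $r>0$ the set $\{\gamma\in\Gamma:|g_\gamma(x)|\ge r\}$ is closed
and discrete in $\Gamma(\Filt)$, so it meets $K_p$ in a finite set. Hence
$\alpha=\bigcup_p\alpha_p$ is $P$-point finite. Give its members any
$U$-representations.

Let $x\ne y$. We find $S\in\cS(\alpha)$ with $x\in S$ and $y\notin\cl{S}$. For
some $g=\pm g_\gamma$, a positive rational $r$ lies strictly between $g(x)$ and
$g(y)$. Let $V=\{g>r\}\in\alpha$. If $g(x)>r$, take $S=V$. Otherwise $x\notin V$
and $y\in U_{2n}(V)$ for some $n$, and we take $S=X\setminus U_{2n+1}(V)$.

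So the closures of the members of $(\cS(\alpha))_x$ have intersection $\{x\}$. By
compactness, every neighborhood of $x$ contains the intersection of finitely many
of them. Thus $\cS(\alpha)$ is a subbase.
\end{proof}

\subsection*{Almost Subbases give Bases, and then Networks}
The constructions in this subsection are those of \cite{FG}.

\begin{prop}\label{base}
If a compact space $X$ has a $P$-point finite almost subbase
$\alpha=\bigcup_p\alpha_p$, then it has a $P$-point additively Noetherian base.
\end{prop}

\begin{proof}
Let
$\cS_p=\{X\}\cup\alpha_p\cup\{X\setminus U_{2n-1}(V):V\in\alpha_p,\ n\le\nu(p)\}$,
and let $\cB_p$ consist of the intersections of $\nu(p)$ members of $\cS_p$,
repetitions allowed. The $\cB_p$ form a $P$-ordering of a base. By
Lemma~\ref{noeth} it suffices to show that each $(\cS_p)_x$ is additively
Noetherian.

If not, there are $x_k\in S_k\in(\cS_p)_x$ with $x_k\notin S_j$ whenever $j<k$.
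The $S_k$ are distinct, $(\alpha_p)_x$ is finite, and each $V\in\alpha_p$
contributes finitely many sets to $\cS_p$. So, passing to a subsequence, we may
assume that $X\setminus S_k\subseteq V_k$ for distinct $V_k\in\alpha_p$. A cluster
point of $(x_k)$ lies in none of the open sets $S_j$, and hence in every $V_j$.
This is impossible, since $\alpha_p$ is point finite.
\end{proof}

An \emph{expandable network} is a family $\cN$ of pairs $(N,V)$, with $V$ open
and $N\subseteq V$, whose first coordinates form a network. It is
\emph{$P$-point additively Noetherian} if it has a $P$-ordering for which every
family $\{N:(N,V)\in\cN_p,\ x\in V\}$ is additively Noetherian. (Asking the same
of the second coordinates as well would not affect Theorem~\ref{main}, because
the pairs produced in Lemma~\ref{net} have $N=V$.)

A \emph{$P$-additively Noetherian point network} assigns to each $y\in X$
additively Noetherian families $\cW_p(y)$ of subsets of $X$ containing $y$,
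increasing with $p$, subject to the following form of the Collins--Roscoe
condition \cite{CR}. Whenever $U$ is open and $x\in U$, there are $q(x,U)\in P$
and an open set $V(x,U)$, with $x\in V(x,U)\subseteq U$, such that
\[ \text{for each } y\in V(x,U) \text{ some } W\in\cW_{q(x,U)}(y)
   \text{ satisfies } x\in W\subseteq U. \tag{$\dagger$} \]
The point network is \emph{strong} if we can require $W\subseteq V(x,U)$ in
$(\dagger)$.

\begin{lemma}\label{net}
A $P$-point additively Noetherian base yields a $P$-point additively Noetherian
expandable network. Any such network yields a $P$-additively Noetherian strong
point network.
\end{lemma}

\begin{proof}
For the first claim take $\cN_p=\{(B,B):B\in\cB_p\}$. For the second take
$\cW_p(y)=\{N\cup\{y\}:(N,V)\in\cN_p,\ y\in V\}$, noting that adjoining one fixed
point to every member of a family preserves Lemma~\ref{noeth}(c). Given $x$ in an
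open set $U$, choose $q$ and $(N,V)\in\cN_q$ with $x\in N\subseteq U$, and put
$q(x,U)=q$ and $V(x,U)=V\cap U$. If $y\in V\cap U$, then $W=N\cup\{y\}$ is in
$\cW_q(y)$ and $x\in W\subseteq V\cap U$.
\end{proof}

\subsection*{Point Networks give Rectangles Off the Diagonal}
We now start on the way back. As in \cite[Theorem~14]{FG}, each point is assigned
to the first member of a well-ordered cover which contains it. If the cover
consists of cozero sets then the resulting pieces are $\sigma$-compact, a device
found in \cite[Lemma~3.2]{MR}. So countably many rectangles suffice for each
piece, and we need not merge them into one open set.

\begin{prop}\label{rect}
If a compact space $X$ has a $P$-additively Noetherian point network, then
$X^2\setminus\Delta$ is the union of a $P$-point finite family of cozero
rectangles.
\end{prop}

\begin{proof}
Shrinking $V(x,U)$ preserves $(\dagger)$, so we may take these sets to be cozero.
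Well-order the cozero rectangles which miss $\Delta$ as $A_\xi\times B_\xi$,
$\xi<\tau$. The sets
\[ L_\xi=(A_\xi\times B_\xi)\setminus\bigcup_{\eta<\xi}(A_\eta\times B_\eta) \]
are $\sigma$-compact, and their union is $X^2\setminus\Delta$. For each non-empty
$L_\xi$ choose points $(a_{\xi,n},b_{\xi,n})\in L_\xi$, $n\in\N$, so that $L_\xi$
is covered by the rectangles
\[ R_{\xi,n}=V(a_{\xi,n},A_\xi)\times V(b_{\xi,n},B_\xi)
   \subseteq A_\xi\times B_\xi. \]
The family $\cR$ of all the $R_{\xi,n}$ has union $X^2\setminus\Delta$, and is
$P$-ordered by
\[ \cR_p=\{R_{\xi,n}:n\le\nu(p),\ q(a_{\xi,n},A_\xi)\le p,\
   q(b_{\xi,n},B_\xi)\le p\}. \]

Suppose $(x,y)$ lies in infinitely many members of $\cR_p$. Each $\xi$ contributes
only finitely many members, so there are $\xi_1<\xi_2<\cdots$ each contributing
one which contains $(x,y)$. Let $t_k\in L_{\xi_k}$ be the point used to define
it. By $(\dagger)$ there are $W_k\in\cW_p(x)$ and $W'_k\in\cW_p(y)$ with
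\[ t_k\in W_k\times W'_k\subseteq A_{\xi_k}\times B_{\xi_k}. \]
Lemma~\ref{noeth} gives $j<k$ with
$t_k\in W_j\times W'_j\subseteq A_{\xi_j}\times B_{\xi_j}$. This contradicts
$t_k\in L_{\xi_k}$.
\end{proof}

\subsection*{Rectangles give Separating Families}
This is the step which replaces Gruenhage's construction. Observe that a
rectangle $U\times V$ misses $\Delta$ exactly when $U\cap V=\emptyset$.

\begin{prop}\label{sep}
Let $X$ be compact, and let $X^2\setminus\Delta$ be the union of a $P$-point
finite family $\cR=\bigcup_p\cR_p$ of cozero rectangles. Then $X$ has a $P$-point
finite $T_0$-separating family of cozero sets.
\end{prop}

\begin{proof}
Pick a point $z_G$ in each non-empty $G\subseteq X$. If $U\times V\in\cR$ and
$z_G\in V$, call the passage from $G$ to $G\cap U$ a \emph{step along}
$U\times V$. Let $\cG$ consist of $X$ and all sets reached from $X$ in finitely
many steps. These are cozero sets. We obtain a $P$-ordering of $\cG$ by letting
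$\cG_p$ consist of the sets reached in at most $\nu(p)$ steps, all along members
of $\cR_p$.

Fix $x\in X$. A set containing $x$ can be reached only through sets containing
$x$. A step from $G$ which retains $x$ is along a rectangle containing the point
$(x,z_G)$, and $\cR_p$ has finitely many of these. There are thus finitely many
choices at each of at most $\nu(p)$ steps, and $(\cG_p)_x$ is finite.

\smallskip
\noindent\emph{Claim: $x$ is in the closure of $Z=\{z_G:G\in(\cG)_x\}$.}

Otherwise the compact set $\{x\}\times\cl{Z}$ is covered by finitely many
rectangles $U_i\times V_i\in\cR$, with $x\in U_i$ for every $i$. Choose
$G\in(\cG)_x$ which is contained in $U_i$ for as many $i$ as possible. For some
$i$ we have $z_G\in V_i$, and then $G\cap U_i\in(\cG)_x$. But
$G\not\subseteq U_i$, because $z_G\in G\setminus U_i$. So $G\cap U_i$ contradicts
the choice of $G$, and the claim holds.

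\smallskip
Now let $y\ne x$, and take $U\times V\in\cR$ with $y\in U$ and $x\in V$. By the
claim there is $G\in(\cG)_x$ with $z_G\in V$. If $y\notin G$, then $G$ separates
the two points. If $y\in G$, then $G\cap U$ is a member of $\cG$ which contains
$y$ but not $x$.
\end{proof}

Choosing witness points and then appealing to a finite subcover is in the spirit
of M.~E.~Rudin's proof of Mi\v{s}\v{c}enko's metrization theorem (see \cite{CM}).
The property in the claim is the density of a `pointed open cover' in the sense
of \cite{MRRC}. It also occurs, obtained by transfinite induction and for another
purpose, in the proof of \cite[Theorem~27]{FG}.

\subsection*{Separating Families give Embeddings}
The usual diagonal map, as in Rosenthal's theorem \cite{Ro}, completes the
circle.

\begin{lemma}\label{embed}
A compact space $X$ with a $P$-point finite $T_0$-separating family
$\cG=\bigcup_p\cG_p$ of cozero sets embeds in $C_p(\Gamma(\Filt))$ for some
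$\Gamma(\Filt)$ with a $P$-ordered compact cover.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the disjoint union of $\cG$ and $\N$, and let
$\Gamma_p=\cG_p\cup\N$. (The copy of $\N$ serves only to make these sets
infinite.) The sets $F\subseteq\Gamma$ such that every $\Gamma_p\setminus F$ is
finite form a free filter $\Filt$, and the sets $\Gamma_p\cup\{\ast\}$ form a
$P$-ordered compact cover of $\Gamma(\Filt)$.

For $G\in\cG$ choose a continuous $f_G:X\to[0,1]$ with $G=\{f_G>0\}$. Let $H(x)$
take the value $f_G(x)$ at $G\in\cG$, and the value $0$ on $\N\cup\{\ast\}$. Since
every $(\cG_p)_x$ is finite, $H(x)$ vanishes on a neighborhood of $\ast$, and so
is continuous. The map $H:X\to C_p(\Gamma(\Filt))$ is continuous, and it is
injective because $\cG$ is $T_0$-separating. As $X$ is compact, $H$ is an
embedding.
\end{proof}

\subsection*{The Characterization, and Continuous Images}
Here is \cite[Theorem~18]{FG}, with our two intermediate conditions added to the
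list.

\begin{theorem}\label{main}
For a compact space $X$, and a directed set $P$ which is not countably directed,
the following are equivalent:

(1) $X$ embeds in $C_p(\Gamma(\Filt))$ for some $\Gamma(\Filt)$ with a
$P$-ordered compact cover,

(2) $X$ has a $P$-point finite almost subbase,

(3) $X$ has a $P$-point additively Noetherian base,

(4) $X$ has a $P$-point additively Noetherian expandable network,

(5) $X$ has a $P$-additively Noetherian strong point network,

(6) $X$ has a $P$-additively Noetherian point network,

(7) $X^2\setminus\Delta$ is the union of a $P$-point finite family of cozero
rectangles, and

(8) $X$ has a $P$-point finite $T_0$-separating family of cozero sets.
\end{theorem}

\begin{proof}
Propositions~\ref{almost} and~\ref{base} give
(1)$\Rightarrow$(2)$\Rightarrow$(3), Lemma~\ref{net} gives
(3)$\Rightarrow$(4)$\Rightarrow$(5), and (5)$\Rightarrow$(6) is trivial.
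Propositions~\ref{rect} and~\ref{sep} give (6)$\Rightarrow$(7)$\Rightarrow$(8),
and Lemma~\ref{embed} gives (8)$\Rightarrow$(1).
\end{proof}

Rosenthal \cite{Ro} proved that a compact space is Eberlein if and only if it
satisfies (8) with $P=\N$. By results of Mercourakis \cite{Merc} and Sokolov
\cite{Sokol}, in the form given in \cite{FG}, it is Talagrand if and only if it
satisfies (1) with $P=\N^\N$. By the same results it is Gul'ko if and only if it
satisfies (1) with $P=\K(M)$, the compact subsets of some non-compact separable
metrizable space $M$, ordered by inclusion. So Theorem~\ref{main} and the next
corollary apply to all three classes. The deduction of the corollary is that of
\cite[Proposition~11]{FG}.

\begin{cor}
The class of compact spaces described in Theorem~\ref{main} is closed under
continuous images.
\end{cor}

\begin{proof}
Let $X$ satisfy (6), and let $f:X\to Y$ be a continuous surjection. Choose
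$s(y)\in f^{-1}(y)$ for each $y$, and put $\cW'_p(y)=\{f(W):W\in\cW_p(s(y))\}$.
Lifting points to $X$ shows that these families satisfy Lemma~\ref{noeth}(c).

Let $y$ be in an open set $U$. Cover $f^{-1}(y)$ by finitely many sets
$O_i=V(x_i,f^{-1}U)$ with $f(x_i)=y$, and let $q$ be an upper bound of the
$q(x_i,f^{-1}U)$. Then $V=Y\setminus f(X\setminus\bigcup_iO_i)$ is open, and
$y\in V\subseteq U$. If $y'\in V$, then $s(y')$ is in some $O_i$, so
$x_i\in W\subseteq f^{-1}U$ for some $W\in\cW_q(s(y'))$. Thus
$y\in f(W)\subseteq U$, which is $(\dagger)$ for $Y$.
\end{proof}

\section*{Point Finite Expandable Networks}

\subsection*{A Direct Construction}
We drop the standing assumption that $P$ is not countably directed. An expandable
network is \emph{$P$-point finite} if it has a $P$-ordering with every set
$\{(N,V)\in\cN_p:x\in V\}$ finite. A (strong) point network is \emph{$P$-finite}
if all the families $\cW_p(y)$ are finite.

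The next result contains \cite[Theorem~34]{FG}, where $P$ is also assumed to be
metrizable, with compact down sets. The proof there passes through topological
point networks, calibres and a transfinite induction. We use the same sets as
that proof, and its finiteness observation \cite[Lemma~32]{FG}, but write the
network down at once. For earlier networks of this kind see \cite{DJP,GOO}.

\begin{theorem}\label{small}
Let $P$ be a directed set with a second countable topology in which every
convergent sequence is bounded above. Then any space $X$ with a $P$-point finite
almost subbase $\alpha=\bigcup_p\alpha_p$ has a $(P\times\N)$-point finite
expandable network.
\end{theorem}

\begin{proof}
Let $\{T_i:i\in\N\}$ be a base for $P$, and put
$\beta_i=\bigcup\{\alpha_q:q\in T_i\}$. For all $x\in X$ and $q\in P$ there is an
$i$ such that $q\in T_i$ and $(\beta_i)_x$ is finite. For otherwise we could
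choose $q_n\to q$ and distinct $V_n\in(\alpha_{q_n})_x$, and an upper bound $p$
of the $q_n$ would make $(\alpha_p)_x$ infinite.

Let $\cN_{p,m}$ consist of the pairs $(N,\bigcap\cE)$, where
\[ N=\bigcap\cE\setminus
   \Bigl(\bigcup(\beta_i\setminus\cE)\cup\bigcup\cZ\Bigr) \]
for some $i\le m$, some finite $\cE\subseteq\alpha_p$, and some
$\cZ\subseteq\{U_{2n-1}(V):V\in\cE,\ n\le m\}$. Here $\bigcap\emptyset=X$. These
families increase with $(p,m)$. Each is point finite, since $x\in\bigcap\cE$
forces $\cE$ to be a subset of the finite set $(\alpha_p)_x$.

Let $x$ be in an open set $O$. There are $q\in P$, finitely many sets
$A_k,B_j\in\alpha_q$, and sets $Z_j=U_{2n_j-1}(B_j)$, such that
$x\in\bigcap_kA_k\setminus\bigcup_jZ_j\subseteq O$. Take $i$ with $q\in T_i$ and
$\cE=(\beta_i)_x$ finite, and let $\cZ=\{Z_j:B_j\in\cE\}$. As $P$ is directed, the
resulting pair $(N,\bigcap\cE)$ is in some $\cN_{p,m}$, and clearly $x\in N$.
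Every $A_k$ belongs to $\cE$. Every $Z_j$ either belongs to $\cZ$ or is contained
in a member, $B_j$, of $\beta_i\setminus\cE$. Hence $N\subseteq O$.
\end{proof}

\subsection*{Three More Equivalent Conditions}

\begin{cor}
Let $X$ be compact, and let $P$ be as in Theorem~\ref{small} and not countably
directed. Then each of the following is equivalent to the conditions of
Theorem~\ref{main}:

(9) $X$ has a $P$-point finite expandable network,

(10) $X$ has a $P$-finite strong point network, and

(11) $X$ has a $P$-finite point network.
\end{cor}

\begin{proof}
Given (2), the families $\cN_{p,\nu(p)}$ from Theorem~\ref{small} witness (9). The
construction in Lemma~\ref{net} takes (9) to (10), which implies (11). Finite
families are additively Noetherian, so (11) implies (6).
\end{proof}

This includes \cite[Theorem~35]{FG}, in which $P$ is separable metrizable and not
compact, with compact down sets and bounded convergent sequences. Such a $P$ is
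not countably directed, since the down set of an upper bound of a countable dense
set would be all of $P$.

\end{document}
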